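\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{On von Neumann's non-resonance condition for interacting particles in a generic container}
\author{Claude}
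\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ identical particles with Coulomb interaction, confined to a bounded region of $\R^3$ which may contain fixed nuclei. Von Neumann's quantum ergodic theorem, like many later results on equilibration, assumes that the energy levels of such a system have no resonances. We prove that this assumption holds generically with respect to the shape of the container, all forces being kept fixed. More precisely, for every $N$ and all spins and statistics, the levels are algebraically independent over $\Q$. The same conclusion holds in a fixed container for a generic one-body potential.
\end{abstract}

\section{Introduction and main results}

In his 1929 paper on the foundations of statistical mechanics \cite{vN}, von Neumann considered a quantum system confined to a finite volume and assumed that its energy levels satisfy
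\begin{equation}\label{nr}
E_a-E_b=E_c-E_d\quad\Longrightarrow\quad (a,b)=(c,d)\ \text{ or }\ (a,c)=(b,d).
\end{equation}
We refer to \cite{GLTZ} for a modern account. The same \emph{non-resonance condition} underlies the equilibration theorems of \cite{Tasaki,Reimann,LPSW}. Its analogues for sums of any number of levels are assumed in the study of higher moments of the dynamics \cite{Mark}. Such conditions are usually justified by saying that they should hold generically (see, for instance, \cite[Section~VI]{Reimann2}).

This is easy to make rigorous if the Hamiltonian may be perturbed at will. For a gas in a container, however, the forces between the particles are given, and one can only change the walls or an external field. These act on one particle at a time, and for non-interacting particles they never remove the resonances. The question is whether the actual interaction does so. In this paper we answer it affirmatively for Coulomb forces.

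For a single particle, generic properties of the spectrum are well understood. Generic simplicity goes back to \cite{Micheletti,Albert,Uhlenbeck}. Rational independence of the eigenvalues was proved for generic domains in \cite{PS} and for generic potentials in \cite{MS}; see \cite{FHL} for generic metrics. In the presence of a finite symmetry group, generic irreducibility of eigenspaces is studied in \cite{MSh}. There all invariant metrics or potentials are allowed, which in our setting would mean adding $N$-body forces. For many-body systems, rigorous results concern spin systems with generic couplings \cite{KLW,HH,Huang}, where the interaction itself is the parameter. We know of no earlier proof of \eqref{nr} for the full spectrum of particles in $\R^3$ with a prescribed interaction.

Our argument has two parts. First, we insert a small, weakly coupled cavity and show that any persistent relation between the levels forces coincidences between the energies needed to move one particle into it. This allows an induction on $N$. Second, we pass from potentials to containers. For this we combine analytic continuation in the domain, in the spirit of \cite{HJ,PS}, with the classical fact that many small holes act as a potential \cite{RT,CM,DM}.

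\subsection{The many-body model}

\subsubsection*{The Hamiltonian and its levels}

Fix $\kappa\in\R\setminus\{0\}$ and set $w_p(x)=\kappa/|x-p|$. For a bounded open set $\Om\subset\R^3$ and a real potential $V\in L^2(\Om)$, let
$$
H_N(\Om,V)=\sum_{i=1}^N\big(-\Delta_{x_i}+V(x_i)\big)+\sum_{i<j}\frac{\kappa}{|x_i-x_j|}
$$
act on $L^2(\Om^N)$ with Dirichlet boundary conditions. By convention, $H_0$ is the zero operator on $\R$. Functions are real-valued except in Section~\ref{s:dyn}.

The operator $H_N$ has compact resolvent and commutes with the symmetric group $S_N$. For each irreducible representation $\tau$ of $S_N$, let $E_{\tau,1}\leq E_{\tau,2}\leq\cdots$ be its eigenvalues, each repeated as many times as $\tau$ occurs in the eigenspace. We call these numbers the \emph{levels}, and write $E_a$ or $E^N_a$, with \emph{label} $a=(\tau,j)$.

This covers all spins and statistics. Spinless bosons correspond to the trivial representation. Electrons of total spin $s$ correspond to a Young diagram with at most two columns, each level being one multiplet of $2s+1$ states.

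\subsubsection*{Containers of variable shape}

Let $\Om_0\subset\R^3$ be a smooth bounded connected open set. Fix $M\geq0$ nuclei, with positions $R_l\in\Om_0$ and charges $Z_l\in\R$, and put
$$
U(x)=-\sum_{l=1}^M\frac{Z_l}{|x-R_l|}.
$$
Given an integer $k\geq1$, the admissible containers are the sets $\Phi(\Om_0)$, with $\Phi$ in
$$
\cD=\{\Phi:\overline{\Om}_0\to\R^3\mid \Phi\text{ is a $\mathcal C^k$ embedding and }\Phi(R_l)=R_l\text{ for all }l\}.
$$
This is an open subset of a closed affine subspace of $\mathcal C^k(\overline\Om_0,\R^3)$, hence a Baire space.

\subsection{Action of the container on the spectrum}

\subsubsection*{Resonances}

\begin{definition}
We say that $H_N(\Om,V)$ has \emph{independent spectrum} if $P(E_{a_1},\dots,E_{a_n})\neq0$ for all distinct labels $a_1,\dots,a_n$ and every nonzero $P\in\Q[X_1,\dots,X_n]$.
\end{definition}

Independence implies that there is no degeneracy beyond that imposed by the permutations. It also implies \eqref{nr} and its analogues of all orders, even between different symmetry types. A property is called \emph{generic} if it holds on a countable intersection of dense open sets.

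\subsubsection*{Genericity results with respect to $V$ and $\Phi$}

We first keep the container fixed.

\begin{theorem}\label{t:pot}
Let $\Om\subset\R^3$ be a smooth bounded connected open set. For a generic $V\in L^2(\Om)$, the operator $H_N(\Om,V)$ has independent spectrum for every $N\geq1$.
\end{theorem}

In our main result, no potential is added and only the walls move.

\begin{theorem}\label{t:dom}
For a generic $\Phi\in\cD$, the operator $H_N(\Phi(\Om_0),U)$ has independent spectrum for every $N\geq1$.
\end{theorem}

\begin{remark}
Both statements are false for $\kappa=0$. For two free fermions with one-particle eigenvalues $\lambda_i$, the levels $\lambda_1+\lambda_2$ and $\lambda_3+\lambda_4$ have the same sum as the levels $\lambda_1+\lambda_3$ and $\lambda_2+\lambda_4$, whatever $\Om$ and $V$ may be.
\end{remark}

Theorems~\ref{t:pot} and~\ref{t:dom} are proved in Sections~\ref{s:pot} and~\ref{s:dom}. Both rest on Proposition~\ref{p:probe}, which is proved in Section~\ref{s:probe}. Section~\ref{s:gen} contains an application to the dynamics and an extension to one-parameter families of containers.

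\section{Proof of the genericity results}

\subsection{General facts on perturbations}\label{s:facts}

We use Hardy's inequality $\|u/|\cdot-p|\|\leq2\|\nabla u\|$ and the fact that $L^2$ potentials are $\Delta$-bounded with relative bound zero. Thus $H_N$ has the same domain as its kinetic part. The latter is a sum of commuting nonnegative operators, so it controls each $\Delta_{x_i}$ separately. In particular, the trace
$$
\gamma_p\Psi=\Psi(p,\cdot)=\int_\Om G(p,x)\,(-\Delta_x\Psi)(x,\cdot)\,dx\in L^2(\Om^{N-1})
$$
is jointly continuous in $p\in\Om$ and in $\Psi$ in the operator domain. Here $G$ is the Green function of $\Om$.

The map $p\mapsto w_p$ is continuous into $L^2(\Om)$. If $\|\cdot\|_*$ denotes the norm of a potential as a quadratic form on $H^1_0(\Om)$, Hardy's inequality gives
\begin{equation}\label{hardy}
\|w_q-w_p\|_*\leq4|\kappa|\,|q-p|.
\end{equation}

From analytic perturbation theory \cite[Chapter~VII]{Kato} we need two facts. First, if the forms depend analytically on a parameter in a Banach space, then every symmetric polynomial in a finite isolated group of eigenvalues, or of levels, is analytic. Second, along an analytic curve all the levels can be arranged in analytic branches (Rellich's theorem).

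Singular limits are handled by the following standard lemma. If a form is not densely defined, its resolvent is extended by zero on the orthogonal complement of its domain.

\begin{lemma}\label{l:conv}
Let $B\subset\R^m$ be bounded and open. Let $q_n$ be closed nonnegative forms with domains in $H^1_0(B)$, such that $q_n[u]\geq\|\nabla u\|^2-C\|u\|^2$ and $q_n\to q$ in the strong resolvent sense. Let $b_n\to b$ in the norm of forms on $H^1_0(B)$, where $b$ is form-bounded relative to $-\Delta$ with bound zero. Then $q_n+b_n\to q+b$ in the norm resolvent sense.
\end{lemma}

\begin{proof}
Strong resolvent convergence is equivalent to Mosco convergence \cite{Mosco}. Sequences of bounded energy are bounded in $H^1_0(B)$, hence precompact in $L^2(B)$. Along such a sequence, $u_n\to u$ in $L^2$ implies $b_n[u_n]\to b[u]$. So $q_n+b_n$ converges in the sense of Mosco, and its resolvents map weakly convergent sequences to strongly convergent ones. This gives norm convergence.
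\end{proof}

The hypothesis $q_n\to q$ can be checked one particle at a time, because the kinetic semigroups are tensor products. We apply the lemma to monotone limits, to the removal of shrinking neighbourhoods of points or smooth arcs (which have zero capacity), and to the following result.

\begin{theorem}[\cite{DM}; see also \cite{RT,CM}]\label{t:holes}
Let $Y\in\mathcal C_c(\Om)$ be nonnegative. There are finite unions $K_n$ of disjoint closed balls, contained in any given neighbourhood of $\operatorname{supp}Y$, such that the Dirichlet Laplacian of $\Om\setminus K_n$ converges to $-\Delta+Y$ on $\Om$ in the strong resolvent sense.
\end{theorem}

Finally, recall that the irreducible representations of $S_N$ are real and absolutely irreducible. The restriction of such a representation to $S_{N-1}$ has no multiplicities, and its constituents are obtained by removing one box from the Young diagram \cite{Sagan}. For $N\geq3$, a diagram is determined by the set of these constituents. Indeed, it is their union if there are at least two. Otherwise it is a rectangle, and two different rectangles share a constituent only when $N=2$.

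\subsection{Preliminary steps of the proofs}\label{s:prelim}

The levels are continuous in $V$ and in $\Phi$, and there are countably many labels and rational polynomials. It is therefore enough to show that no nontrivial polynomial relation between levels holds on a nonempty open set.

From now on $\Om$ is smooth, bounded and connected. The induction requires localized perturbations, so we consider the affine spaces
$$
\cV=V_0+L^2(\omega),\qquad V_0\in L^\infty(\Om),\quad \omega\subset\Om\text{ open and nonempty}.
$$
The case $\omega=\Om$ gives $\cV=L^2(\Om)$. Bounded potentials are dense in $\cV$.

A connected open set $\cO\subset\cV$ is called \emph{regular} (below $\Lambda\in\R$) if, for $V\in\cO$, the number $\Lambda$ is not an eigenvalue of $H_N(\Om,V)$ and the number of distinct eigenvalues below $\Lambda$ is constant. These eigenvalues $e_1(V)<\dots<e_n(V)$ are then analytic. Their eigenspaces $\cE_j(V)$ vary continuously and have constant type as $S_N$-modules. The number of distinct eigenvalues in an isolated group is lower semicontinuous. Hence every nonempty open set contains regular sets, with $\Lambda$ as large as we wish.

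Let $\cO$ be regular, and let $P$ be a real polynomial, possibly zero, with $P(e_1,\dots,e_n)=0$ on $\cO$. Given $V\in\cO$, choose small disjoint open intervals $I_j\ni e_j(V)$. Say that a perturbed operator \emph{stays in the intervals} if its spectrum in $(-\infty,\Lambda]$ lies in $\bigcup I_j$, with the same number of levels of each type in each $I_j$ as $H_N(\Om,V)$. For such an operator, consider the property
\begin{itemize}
\item[(R)] each $I_j$ contains exactly one eigenvalue $e_j$, and $P(e_1,\dots,e_n)=0$.
\end{itemize}
It says that the variance of the eigenvalues in each $I_j$ vanishes and that their means are a zero of $P$. These are analytic conditions. Consequently, if $Y\in L^\infty(\omega)$ and $H_N(\Om,V+tY)$ stays in the intervals for all $t\geq0$, then (R) holds for all $t\geq0$. Property (R) also passes to norm resolvent limits which stay in the intervals.

We now state the main tool. For $p\in\omega$ let
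$$
A=H_{N-1}(\Om,V+w_p)
$$
be the Hamiltonian of the other particles when one particle is held at $p$. Let $\Pi_F$ be its spectral projection for the eigenvalue $F$. For a unit vector $\Psi\in\cE_j(V)$, define the finite positive measure
$$
\nu_\Psi=\frac1{N!}\sum_{\sigma\in S_N}\ \sum_{F\in\operatorname{spec}A}\|\Pi_F\gamma_p(\sigma\Psi)\|^2\,\delta_{F-e_j}.
$$

\begin{proposition}\label{p:probe}
Let $\cO\subset\cV$ be regular and let $P(e_1,\dots,e_n)=0$ on $\cO$. Then, for all $V\in\cO$ and $p\in\omega$:
\begin{itemize}
\item[(i)] $\nu_\Psi$ does not depend on the unit vector $\Psi\in\cE_j(V)$, and we denote it by $\nu_j$;
\item[(ii)] $\sum_{j}\partial_jP(e_1,\dots,e_n)\,\nu_j=0$.
\end{itemize}
\end{proposition}

We also need to know that these measures are not zero.

\begin{lemma}\label{l:uc}
If $V$ is bounded and $\Psi\neq0$ is an eigenfunction of $H_N(\Om,V)$, then $\gamma_p\Psi\neq0$ for $p$ in a dense open subset of $\Om$.
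\end{lemma}

\begin{proof}
The complement of the collision set in $\Om^N$ is connected, and the potential is locally bounded on it. By unique continuation \cite[Section~XIII.13]{RS}, $\Psi$ vanishes on no nonempty open set. Moreover $p\mapsto\gamma_p\Psi$ is continuous.
\end{proof}

\subsection{Proof of Proposition~\ref{p:probe}}\label{s:probe}

Consider an operator satisfying (R), and a quadratic form $q_j$ on each of its $n$ lowest eigenspaces. Call the family $(q_j)$ \emph{admissible} if there are numbers $c_j$ such that
$$
\frac1{N!}\sum_{\sigma\in S_N}q_j(\sigma\Psi)=c_j\|\Psi\|^2\quad\text{on the $j$-th eigenspace},\qquad \sum_j\partial_jP(e_1,\dots,e_n)\,c_j=0.
$$
Admissibility is preserved by multiplication by a common constant. It is also preserved in limits in which the eigenvalues, the eigenspaces and the forms converge.

A finite signed measure $\nu$ with support bounded below is determined by the values of $\int(z+t)^{-2}\,d\nu(t)$ for large $z$. So it suffices to prove that the forms
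\begin{equation}\label{goal}
q_j(\Psi)=\|(A+z-e_j)^{-1}\gamma_p\Psi\|^2
\end{equation}
are admissible for all large $z$. These forms depend continuously on $V$. We may therefore assume that $V$ is bounded, and continuous near $p$.

We write $x=x_1$ and regard $\Psi$ as a function of $x$ with values in $\cH=L^2(\Om^{N-1})$.

\subsubsection{Inserting a cavity}

For small $r$, let $D=B(p,r)\Subset\omega$, $S=\partial D$ and $\Om_r=\Om\setminus\overline D$. By Lemma~\ref{l:conv}, $H_N(\Om_r,V)$ stays in the intervals. If $Y\geq0$ is bounded and supported in $\overline D$, the min-max principle places each level of $H_N(\Om,V+Y)$ between the corresponding levels of $H_N(\Om,V)$ and $H_N(\Om_r,V)$. Hence (R) holds for all such $Y$.

For $\alpha,\eps>0$, the form $\eps\int_Du^2+\alpha\int_Su^2$ is a limit of such potentials in the norm $\|\cdot\|_*$. So (R) holds for the operator $H_{\alpha,\eps}$ obtained by adding this form for each particle. Denote its eigenvalues in the intervals by $e_j(\alpha,\eps)$. They have constant multiplicity, so the Hellmann--Feynman formula gives
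$$
\partial_\eps e_j=\sum_{i=1}^N\|\mathbf 1_D(x_i)\Psi\|^2
$$
for \emph{every} unit eigenvector $\Psi$. Differentiating $P(e_1,\dots,e_n)=0$ in $\eps$, we conclude that the forms $\|\Psi\|^2_{L^2(D;\cH)}$ are admissible for $H_{\alpha,\eps}$.

\subsubsection{Closing the wall: $\alpha\to\infty$}

Fix $r$ and $\eps$. The limit of $H_{\alpha,\eps}$ has a Dirichlet condition on $S$. For small $r$, its states with a particle in $D$ have energy at least $\pi^2/(2r^2)-C>\Lambda$. Its eigenvalues $e_j^r$ below $\Lambda$, and their eigenspaces $\cE_j^r$, are therefore those of $H_N(\Om_r,V)$. They satisfy (R) and do not depend on $\eps$.

Let $\Psi\in\cE_j^r$, and choose eigenvectors $\Psi_\alpha\to\Psi$ of $H_{\alpha,\eps}$. Let $\partial_\rho$ be the radial derivative with respect to $p$, and set $g=\partial_\rho\Psi|_S$, computed from outside. We claim that
\begin{equation}\label{flux}
\alpha\Psi_\alpha|_S\rightharpoonup g\qquad\text{in }L^2(S;\cH).
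\end{equation}
Let $T_\alpha$ be the operator in the variable $x$ with form $\|\nabla u\|^2+\alpha\int_Su^2$, and let $T_\infty$ be the Dirichlet Laplacian of $\Om\setminus S$. By Hardy's inequality, $f_\alpha=T_\alpha\Psi_\alpha$ is bounded in $L^2$. Let $g_\alpha$ be the jump across $S$ of $\partial_\rho T_\infty^{-1}f_\alpha$. By elliptic regularity, it is the image of $f_\alpha$ under a fixed bounded operator into $L^2(S;\cH)$. The difference $d=\Psi_\alpha-T_\infty^{-1}f_\alpha$ satisfies
$$
\langle\nabla_xd,\nabla_xv\rangle+\alpha\langle d,v\rangle_S=\langle g_\alpha,v\rangle_S\qquad\text{for all }v\in H^1_0(\Om;\cH).
$$
Taking $v=d$ gives $\alpha\|d\|_S\leq\|g_\alpha\|_S$ and $\|\nabla_xd\|\to0$. Since $d=\Psi_\alpha$ on $S$, it follows that $\alpha\Psi_\alpha|_S-g_\alpha\rightharpoonup0$. Moreover $T_\infty^{-1}f_\alpha\to\Psi$, so $f_\alpha\rightharpoonup T_\infty\Psi$ and $g_\alpha\rightharpoonup g$. This proves \eqref{flux}.

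Let $L_\alpha$ be the operator $H_{\alpha,\eps}$ with the first particle confined to $D$ by a Dirichlet condition. It acts on $L^2(D;\cH)$, and $L_\alpha\geq\Lambda+1$ for small $r$. Green's formula in $x$ gives
$$
\Psi_\alpha|_D=-K_\alpha^*(\Psi_\alpha|_S),\qquad K_\alpha=\partial_\rho\big(L_\alpha-e_j(\alpha,\eps)\big)^{-1}:L^2(D;\cH)\to L^2(S;\cH).
$$
These resolvents are compact, and they converge in norm by Lemma~\ref{l:conv}. By Hardy's inequality they are also uniformly bounded as maps into $H^2(D;\cH)$. We now use the trace inequality
\begin{equation}\label{interp}
\|\partial_\rho\varphi\|_{L^2(S;\cH)}\leq C\|\Delta_x\varphi\|^{3/4}\|\varphi\|^{1/4},\qquad\varphi\in H^2\cap H^1_0(D;\cH).
\end{equation}
It shows that $K_\alpha$ converges in norm to a compact operator. Together with \eqref{flux}, this implies that $\alpha\Psi_\alpha|_D$ converges strongly.

The values of $g$ lie in $L^2(\Om_r^{N-1})$, and the corresponding subspace reduces the limit of $L_\alpha$. We obtain that the forms
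\begin{equation}\label{formr}
\|K(\eps)^*g\|^2,\qquad K(\eps)=\partial_\rho(L+\eps-e_j^r)^{-1},
\end{equation}
are admissible for $H_N(\Om_r,V)$, where
$$
L=-\Delta_x+V(x)+H_{N-1}(\Om_r,V+w_x)\quad\text{on }L^2(D\times\Om_r^{N-1}).
$$

We have $L\geq\pi^2/r^2-C$, with $C$ independent of $r$. The forms \eqref{formr} are defined on fixed spaces and are analytic in $\eps$ for $\eps>\Lambda+C-\pi^2/r^2$. They are thus admissible on this whole half-line. From now on we take
$$
\eps=z-\pi^2/r^2,\qquad z>\Lambda+C.
$$

\subsubsection{Shrinking the cavity: $r\to0$}

Let $\Psi\in\cE_j(V)$, choose $\Psi^r\in\cE_j^r$ with $\Psi^r\to\Psi$, and let $g_r=\partial_\rho\Psi^r|_S$. The functions $f_r=-\Delta_x\Psi^r$ on $\Om_r$, extended by zero, are bounded in $L^2$ and converge weakly to $-\Delta_x\Psi$. We claim that
\begin{equation}\label{flux2}
\|g_r\|_{L^2(S;\cH)}\leq C,\qquad\frac1r\int_Sg_r\rightharpoonup4\pi\,\gamma_p\Psi\quad\text{in }\cH.
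\end{equation}
For a smooth function $h$ on $S$, let $\tilde h$ be harmonic in $\Om_r$, equal to $h$ on $S$ and to $0$ on $\partial\Om$. Green's formula gives
$$
\int_Sg_rh=\int_{\Om_r}f_r\tilde h.
$$
By the maximum principle, $|\tilde h|$ is at most the exterior Poisson integral of $|h|$. An expansion in spherical harmonics shows that the $L^2$ norm of this integral on any larger concentric sphere is at most $\|h\|_{L^2(S)}$. Hence $\|\tilde h\|^2\leq\operatorname{diam}(\Om)\|h\|^2_{L^2(S)}$, which gives the first assertion by duality. For $h=1$, the maximum principle gives $\tilde h=(1+O(r))\,4\pi r\,G(p,\cdot)$. This gives the second one.

Now put $x=p+ry$, with $y$ in the unit ball $B$, and $\hat g_r(y)=r\,g_r(p+ry)$. By \eqref{flux2}, $\hat g_r$ is bounded in $L^2(\partial B;\cH)$ and $\int_{\partial B}\hat g_r\rightharpoonup4\pi\gamma_p\Psi$. In the new variable, the form \eqref{formr} equals $r^{-3}\|\hat K_r^*\hat g_r\|^2$. Here $\hat K_r=\partial_{|y|}\mathcal R_r$, and $\mathcal R_r$ is the inverse of
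$$
r^{-2}(-\Delta_y-\pi^2)+V(p+ry)+H_{N-1}(\Om_r,V+w_{p+ry})+z-e_j^r .
$$

Let $\phi$ be the normalized ground state of the Dirichlet Laplacian of $B$, whose eigenvalue is $\pi^2$. By Lemma~\ref{l:conv} and \eqref{hardy},
$$
\mathcal R_r\longrightarrow|\phi\rangle\langle\phi|\otimes(A+V(p)+z-e_j)^{-1}\quad\text{in norm}.
$$
Hardy's inequality in the variables $x_2,\dots,x_N$ shows that $r^{-2}(-\Delta_y-\pi^2)\mathcal R_r$ is uniformly bounded. So $\mathcal R_r$ is uniformly bounded into $H^2(B;\cH)$, and by \eqref{interp} the operators $\hat K_r$ converge in norm to a compact operator.

The normal derivative of $\phi$ on $\partial B$ is a constant $c\neq0$. Therefore
$$
\hat K_r^*\hat g_r\longrightarrow4\pi c\;\phi\otimes(A+V(p)+z-e_j)^{-1}\gamma_p\Psi\quad\text{strongly}.
$$
After a shift of $z$, this shows that the forms \eqref{goal} are admissible. The proposition is proved.\qed

\subsection{Proof of Theorem~\ref{t:pot}}\label{s:pot}

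We exclude in turn constant gaps, degeneracies and arbitrary polynomial relations.

\subsubsection{No gap is constant}

\begin{lemma}\label{l:gap}
Let $N\geq0$, $c\neq0$, and let $\cV=V_0+L^2(\omega)$ be as above. No identity $E_a^N-E_b^N=c$ holds on a nonempty open subset of $\cV$.
\end{lemma}

\begin{proof}
We argue by induction on $N$, for all $V_0$ and $\omega$ at once. For $N=0$ there is only one level.

Let $N\geq1$, and suppose that $e_j-e_l=c$ on a regular set $\cO$. Apply Lemma~\ref{l:uc} to a bounded element of $\cO$. It gives $p\in\omega$ such that $\nu_j\neq0$ on a nonempty open subset $\cO'\subset\cO$.

Proposition~\ref{p:probe} with $P=X_j-X_l-c$ yields $\nu_j=\nu_l$. An atom of this measure can be written both as $F-e_j$ and as $F'-e_l$, with $F,F'\in\operatorname{spec}A$. Hence $\cO'$ is covered by the countably many closed sets
$$
\{V\mid E^{N-1}_{a'}(V+w_p)-E^{N-1}_{b'}(V+w_p)=c\}.
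$$
By Baire's theorem, one of them has an interior point. But $V+w_p$ ranges over $(V_0+w_p\mathbf 1_{\Om\setminus\omega})+L^2(\omega)$, and $w_p\mathbf 1_{\Om\setminus\omega}$ is bounded. This contradicts the induction hypothesis.
\end{proof}

\subsubsection{The levels are generically distinct}

\begin{lemma}\label{l:irr}
For every $N\geq0$ and every regular set $\cO\subset L^2(\Om)$, the eigenspaces $\cE_j$ are irreducible $S_N$-modules. Consequently, for a generic $V\in L^2(\Om)$, all eigenspaces of $H_N(\Om,V)$ are irreducible.
\end{lemma}

\begin{proof}
The first assertion implies the second, because it shows that the closed sets $\{E_a=E_b\}$, $a\neq b$, have empty interior. We prove it by induction, the case $N=0$ being trivial. Suppose that $\cE_j$ is reducible. We use Proposition~\ref{p:probe} with $P=0$. Note that $\Pi_F\gamma_p$ commutes with the group $S_{N-1}$ acting on $x_2,\dots,x_N$.

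\emph{Case 1: $\cE_j$ contains two copies of the same representation $\tau$.} By Lemma~\ref{l:uc}, there are $p$ and a nonempty open subset of $\cO$ on which $\nu_j\neq0$. By the induction hypothesis, we can choose $V$ in this subset so that all eigenspaces of $A$ are irreducible.

For each $F$, the space of $S_{N-1}$-maps from $\tau$ to $\operatorname{ran}\Pi_F$ has dimension at most one. So $\Pi_F\gamma_p$ vanishes on some copy of $\tau$ in $\tau\oplus\tau$. This copy is $S_N$-invariant, hence $\nu_\Psi(\{F-e_j\})=0$ for its unit vectors $\Psi$. By (i), $\nu_j(\{F-e_j\})=0$. Since $F$ is arbitrary, $\nu_j=0$, a contradiction. This settles the case $N=1$ completely.

\emph{Case 2: $N\geq3$ and $\cE_j=\tau_1\oplus\tau_2\oplus\cdots$, with pairwise inequivalent summands.} Up to exchanging $\tau_1$ and $\tau_2$, some irreducible $S_{N-1}$-module $\tau'$ occurs in $\tau_1$ and not in $\tau_2$. As in Case~1, choose $p$ and $V$ so that $\gamma_p$ is nonzero on $\tau'\subset\tau_1$ and all eigenspaces of $A$ are irreducible.

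Take $F$ such that $\Pi_F\gamma_p$ is nonzero on $\tau'$. Then $\operatorname{ran}\Pi_F\simeq\tau'$, so $\Pi_F\gamma_p$ vanishes on $\tau_2$. Thus $\nu_\Psi(\{F-e_j\})$ is positive for $\Psi\in\tau_1$ and zero for $\Psi\in\tau_2$. This contradicts (i).

\emph{Case 3: $N=2$ and $\cE_j$ contains a symmetric and an antisymmetric function.} Here we use Theorem~\ref{t:dom} for one particle. There is no circularity, since the proofs of both theorems for $N=1$ use the present lemma only for $N=1$.

Choose a polynomial potential $V\in\cO$. There is a compact set $K\subset\Om$ such that $H_2(\Om',V)$ stays in the intervals whenever $K\subset\Om'\subset\Om$. Let $\Om'\Subset\Om$ be such a domain, of class $\mathcal C^1$. By the min-max principle, $H_2(\Om,V+t\mathbf 1_{\Om\setminus\Om'})$ stays in the intervals for all $t\geq0$. Letting $t\to\infty$, we see that $H_2(\Om',V)$ satisfies (R). So it has a symmetric and an antisymmetric eigenfunction with the same eigenvalue.

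By Theorem~\ref{t:dom} with $N=1$ and $M=0$, we may choose $\Om'$ connected and with rationally independent Dirichlet eigenvalues $\lambda_i$. Let $u_i$ be the normalized eigenfunctions. The preceding conclusion also applies to $s\Om'$ for $s$ close to $1$. Now $s^2H_2(s\Om',V)$ is unitarily equivalent to
$$
-\Delta_{x_1}-\Delta_{x_2}+s^2V(sx_1)+s^2V(sx_2)+\frac{s\kappa}{|x_1-x_2|}\quad\text{on }L^2(\Om'\times\Om'),
$$
which is an analytic family for $s\in\R$. It has countably many symmetric and antisymmetric branches. Two branches of opposite types therefore agree for uncountably many $s$, hence for all $s$.

At $s=0$, their common value is $\lambda_i+\lambda_m$ for a unique pair $i<m$. It is simple within each type, with eigenfunctions $u_i\otimes u_m\pm u_m\otimes u_i$. The derivatives of the two branches at $s=0$ differ by
$$
2\kappa\iint\frac{(u_iu_m)(x)\,(u_iu_m)(y)}{|x-y|}\,dx\,dy.
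$$
This is nonzero, because the Coulomb kernel is positive definite and $u_iu_m\not\equiv0$. We have again reached a contradiction.
\end{proof}

\subsubsection{No polynomial relation holds on an open set}

Suppose that a nontrivial polynomial relation between levels holds on a nonempty open subset of $L^2(\Om)$. Pass to a regular subset $\cO$. By Lemma~\ref{l:irr}, distinct labels correspond to distinct eigenvalues $e_j$. So $P(e_1,\dots,e_n)=0$ on $\cO$ for some nonzero real polynomial $P$, which we take of minimal degree. Then some $\partial_jP(e_1,\dots,e_n)$ is not identically zero on $\cO$.

By Lemma~\ref{l:uc}, there is a nonempty open set of pairs $(V,p)\in\cO\times\Om$ on which $\partial_jP(e_1,\dots,e_n)\neq0$ and $\nu_j\neq0$. By Proposition~\ref{p:probe}(ii), every atom of $\nu_j$ is then an atom of some $\nu_l$ with $l\neq j$. By Baire's theorem, there are fixed $l\neq j$ and fixed labels $a,b$ such that the function $f=E_a^{N-1}-E_b^{N-1}$ satisfies
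\begin{equation}\label{indep}
f(V+w_p)=e_j(V)-e_l(V)\neq0
\end{equation}
on a nonempty open set of pairs $(V,p)$. For $N=1$ this is already impossible, since $f=0$.

Let $N\geq2$. The map $(V,p)\mapsto(V+w_p,p)$ is a homeomorphism. So \eqref{indep} holds whenever $V+w_p$ lies in some open set $\cY$ and $p$ lies in some ball $\omega$. We may assume that $\cY$ is regular for $N-1$ particles, below an energy larger than $E_a^{N-1}$ and $E_b^{N-1}$. The right-hand side of \eqref{indep} does not depend on $p$. Taking $V=Y-w_p$, we get
$$
f(Y+w_q-w_p)=f(Y)\qquad\text{for }Y\in\cY,\ p\in\omega,\ \text{and }q\text{ close to }p.
$$

The mean of an isolated group of eigenvalues is analytic for the norm $\|\cdot\|_*$. Hence, for $h$ small in $L^2(\Om)$,
$$
f(Y+h)=f(Y)+\int_\Om\varrho_Y\,h+O(\|h\|_*^2),
$$
where $\varrho_Y\in L^3(\Om)$ is the difference of the one-particle densities of the two eigenspaces. With \eqref{hardy}, this gives
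$$
\int_\Om\varrho_Y\,(w_q-w_p)=O(|q-p|^2).
$$
The function $p\mapsto\int_\Om\varrho_Yw_p$ is therefore constant on $\omega$. Its Laplacian is $-4\pi\kappa\varrho_Y$, so $\varrho_Y=0$ on $\omega$.

This holds for every $Y\in\cY$. Choose a bounded $Y_0\in\cY$. Then $f$ has zero derivative on a ball of $Y_0+L^2(\omega)$. It is constant there, and the constant is nonzero by \eqref{indep}. This contradicts Lemma~\ref{l:gap}, and Theorem~\ref{t:pot} is proved.\qed

\subsection{Proof of Theorem~\ref{t:dom}}\label{s:dom}

Pull back the energy form and the $L^2$ norm from $\Phi(\Om_0)^N$ to $\Om_0^N$. Both depend analytically on $\Phi\in\cD$, as forms on $H^1_0(\Om_0^N)$. For the Coulomb terms, this follows from Hardy's inequality and from the fact that
$$
\frac{|\Phi(x)-\Phi(y)|^2}{|x-y|^2}
$$
is a quadratic function of $\Phi$ with values in $L^\infty(\Om_0\times\Om_0)$, locally bounded away from zero. The nuclear terms are of the same kind, since $\Phi(R_l)=R_l$.

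Suppose that $P(E_{a_1},\dots,E_{a_n})=0$ on a nonempty open subset of $\cD$, with $P\neq0$ and distinct labels. Pick a smooth $\Phi$ in this set and let $\Om=\Phi(\Om_0)$. Choose $\Lambda$ larger than these levels and outside the spectrum of $H_N(\Om,U)$. Let $m$ be the number of levels below $\Lambda$.

Call an operator \emph{tame} if it has exactly $m$ levels $E_1,\dots,E_m$ below $\Lambda$ and no level equal to $\Lambda$. For a tame operator, set
$$
Q=\prod_{i_1,\dots,i_n\ \text{distinct}}P(E_{i_1},\dots,E_{i_n}).
$$
This is a nonzero symmetric polynomial in $E_1,\dots,E_m$. It is analytic on the open set of tame embeddings and vanishes near $\Phi$. Hence it vanishes on the connected component of $\Phi$ in that set.

\begin{lemma}\label{l:fingers}
Let $K\subset\Om\setminus\{R_1,\dots,R_M\}$ be a finite union of disjoint closed balls such that $H_N(\Om\setminus K,U)$ is tame. Then $Q=0$ for this operator.
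\end{lemma}

\begin{proof}
Join the balls to $\partial\Om$ by disjoint smooth arcs which avoid the nuclei and the other balls. Let $\cN_\eta$ be the $\eta$-neighbourhood of the union of $K$ and the arcs, and let $\Om^\eta$ be the $\eta$-neighbourhood of $\Om$.

For small $\eta$, there is a smooth isotopy $(\theta_t)_{t\in[0,1]}$ of $\R^3$, supported in $\cN_\eta$, with $\theta_0=\mathrm{Id}$ and $\theta_1(K)\cap\overline\Om=\emptyset$. It shrinks each ball and slides it out along its arc. The embeddings $\theta_t^{-1}\circ\Phi$ belong to $\cD$, and their images $\Om_t$ satisfy
$$
\Om\setminus\overline{\cN_\eta}\subset\Om_t\subset\Om^\eta,\qquad\Om_1\subset\Om^\eta\setminus K .
$$

As $\eta\to0$, the levels of $\Om\setminus\overline{\cN_\eta}$ converge to those of $\Om\setminus K$, because the arcs have zero capacity. The levels of $\Om^\eta$ and of $\Om^\eta\setminus K$ converge to those of $\Om$ and of $\Om\setminus K$, because $\partial\Om$ is smooth. By the min-max principle, all the domains $\Om_t$ are tame when $\eta$ is small. So $Q=0$ for $\Om_1$. The levels of $\Om_1$ converge to those of $\Om\setminus K$, and the lemma follows.
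\end{proof}

Let $\mathcal B\subset L^2(\Om)$ be a small ball centred at $0$ such that $H_N(\Om,U+Y)$ is tame for all $Y\in\mathcal B$. Suppose first that $Y\in\mathcal B$ is continuous, nonnegative and compactly supported in $\Om\setminus\{R_1,\dots,R_M\}$. By Theorem~\ref{t:holes} and Lemma~\ref{l:conv}, $H_N(\Om,U+Y)$ is a norm resolvent limit of operators to which Lemma~\ref{l:fingers} applies. Hence $Q=0$ for $H_N(\Om,U+Y)$.

Now $Q$ is analytic on $\mathcal B$. It therefore vanishes on the intersection of $\mathcal B$ with the span of any finite family of such functions $Y$. The union of these spans is dense in $L^2(\Om)$, so $Q=0$ on all of $\mathcal B$.

We have obtained a nontrivial polynomial relation between levels on the open set $U+\mathcal B\subset L^2(\Om)$. This was excluded in Section~\ref{s:pot}, and Theorem~\ref{t:dom} is proved.\qed

\section{Consequences and generalizations}\label{s:gen}

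\subsection{Long-time dynamics}\label{s:dyn}

Fix a symmetry type $\tau$, and let $\cH_\tau$ be the complexified space of $S_N$-maps from $\tau$ to $L^2(\Phi(\Om_0)^N)$. For electrons, this is the space of states with given total spin and given spin component along an axis. On $\cH_\tau$, the Hamiltonian $H=H_N(\Phi(\Om_0),U)$ has an orthonormal eigenbasis $(\psi_j)$, with eigenvalues $E_{\tau,j}$.

\begin{corollary}
For a generic $\Phi\in\cD$, the following holds for all $N$ and $\tau$. If $\psi=\sum_jc_j\psi_j\in\cH_\tau$ and $f:\cH_\tau\to\R$ is continuous, then
$$
\lim_{T\to\infty}\frac1T\int_0^Tf(e^{-itH}\psi)\,dt=\mathbb E\,f\Big(\sum_je^{i\vartheta_j}c_j\psi_j\Big),
$$
where the $\vartheta_j$ are independent and uniform in $[0,2\pi]$. In particular, if $\|\psi\|=1$ and $B$ is a bounded observable, the time variance of $\langle e^{-itH}\psi,Be^{-itH}\psi\rangle$ is at most $\|B\|^2\sum_j|c_j|^4$.
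\end{corollary}

\begin{proof}
The map $(\vartheta_j)\mapsto\sum_je^{i\vartheta_j}c_j\psi_j$ is continuous on the infinite torus. By Theorem~\ref{t:dom} and the Kronecker--Weyl theorem, the curve $t\mapsto(-tE_{\tau,j})_j$ is equidistributed in this torus. This gives the first assertion. The variance then equals $\sum_{j\neq l}|c_j|^2|c_l|^2|\langle\psi_j,B\psi_l\rangle|^2$, and we conclude with $2|c_j|^2|c_l|^2\leq|c_j|^4+|c_l|^4$.
\end{proof}

The variance bound is that of \cite{Tasaki,Reimann,LPSW}, where \eqref{nr} is a hypothesis.

\begin{remark}
Von Neumann's theorem has a second hypothesis, on the matrix elements of the macroscopic observables \cite{GLTZ}, which we do not address. Our results also give no lower bound on the size of the nonzero combinations of levels, and hence no equilibration time.
\end{remark}

\subsection{One-parameter families of containers}

Along an analytic curve, the exceptional set is small in measure as well as in category.

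\begin{corollary}
Let $I$ be an open interval and let $I\ni t\mapsto\Phi_t\in\cD$ be analytic. If one $\Phi_t$ satisfies the conclusion of Theorem~\ref{t:dom}, then all but countably many do.
\end{corollary}

\begin{proof}
For each $N$, arrange the levels in analytic branches. A nonzero rational polynomial in distinct branches is an analytic function of $t$ which is nonzero at one point. Its zeros are therefore isolated, and there are countably many such functions.
\end{proof}

For example, take $M=0$ and $\Phi_t=t\Phi$ with $t>0$. For a generic shape, the Coulomb gas has independent spectrum for every number of particles and for all but countably many sizes of the container.

\end{document}
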